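\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Dimensions of affine multiplicative subshifts]{A short proof of the dimension formulas for affine multiplicative subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Ban, Hu, Lai and Liao for the Minkowski and Hausdorff dimensions of affine multiplicative subshifts. One recursion and one telescoping identity yield both bounds on the Hausdorff dimension in all cases. We also correct the coefficients printed in one case.
\end{abstract}
\maketitle

\section{Introduction}

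Multiple ergodic averages go back to Furstenberg's proof of Szemer\'edi's theorem \cite{F}. Their level sets led Fan, Liao and Ma \cite{FLM} to the binary sequences with $x_kx_{2k}=0$ for all $k$, whose Minkowski dimension they found. Let $m\ge2$, let $\Sigma_m=\{0,\dots,m-1\}$, and let $A$ be an $m\times m$ binary matrix. Kenyon, Peres and Solomyak determined both dimensions of
\[
X_A^{(q)}=\{x\in\Sigma_m^{\N}: A(x_k,x_{qk})=1\text{ for all }k\ge1\}.
\]
Throughout, logarithms are to base $m$, and $|\cdot|$ is the sum of the entries of a matrix or vector. Two sequences whose longest common prefix has length $n$ are at distance $m^{-n}$.

\begin{theorem}[{\cite[Theorem 1.3]{KPS}}]\label{thm:KPS}
For $q\ge2$ and $A$ primitive,
\[
\dim_MX_A^{(q)}=(q-1)^2\sum_{j\ge1}\frac{\log|A^{j-1}|}{q^{j+1}},\qquad
\dim_HX_A^{(q)}=\frac{q-1}{q}\log|t|,
\]
where $t$ is the only positive vector with $t_i^q=(At)_i$ for all $i$.
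\end{theorem}

Later work treats semigroups with several generators \cite{PSSS}, multifractal spectra \cite{FSW}, higher-dimensional lattices \cite{BHLmulti}, and rules that also involve adjacent positions \cite{BLW}. Ban, Hu, Lai and Liao \cite{BHLL,BHLLj} introduced the \emph{affine multiplicative shift}
\[
X=X_A^{(p,q;a,b)}=\{x\in\Sigma_m^{\N}: A(x_{pk+a},x_{qk+b})=1\text{ for all }k\ge1\},
\]
where $1\le p<q$ and $a,b$ are integers, and computed its dimensions. Ban, Hu and Lai \cite{Beatty} extended their method to Beatty sequences.

The purpose of this note is to prove the formulas for $X$ in a simpler way. A constraint with a nonpositive index is regarded as void. We assume only that $A$ has no zero row, which holds if $A$ is irreducible, and that $X\neq\emptyset$. Put
\[
d=\gcd(p,q),\qquad p_1=p/d,\qquad q_1=q/d,\qquad \theta=p/q.
\]

\begin{theorem}[Minkowski dimension]\label{thm:M}
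The Minkowski dimension of $X$ exists.
\begin{enumerate}
\item If $d\nmid b-a$, then $\displaystyle\dim_MX=1-\frac2q+\frac1q\log|A|$.
\item If $d\mid b-a$, then
\[
\dim_MX=1-\frac{2q_1-1}{dq_1^2}+\frac{(q_1-1)^2}{d}\sum_{j\ge2}\frac{\log|A^{j-1}|}{q_1^{j+1}}.
\]
For $d=1$ this is the first formula of Theorem \ref{thm:KPS}.
\end{enumerate}
\end{theorem}

Let $\one$ be the vector of ones. With powers taken coordinatewise, define
\begin{equation}\label{eq:u}
u_1=\one,\qquad u_{\ell+1}=(Au_\ell)^{\theta}.
\end{equation}

\begin{theorem}[Hausdorff dimension]\label{thm:H}
Let $r_0,\dots,r_{m-1}$ be the row sums of $A$.
\begin{enumerate}
\item If $d\nmid b-a$, then $\displaystyle\dim_HX=1-\frac1p-\frac1q+\frac1p\log\sum_ir_i^{p/q}$.
\item If $d\mid b-a$ and $p_1>1$, then
\[
\dim_HX=1-\frac1p-\frac1q+\frac1{dp_1q_1}+\frac{(p_1-1)(q_1-1)}{dq_1}\sum_{\ell\ge2}\frac{\log|u_\ell|}{p_1^{\ell}}.
\]
\item If $d\mid b-a$ and $p_1=1$ (in particular, if $p=1$), then
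\[
\dim_HX=1-\frac1p+\frac{q_1-1}{q}\log|t|,
\]
where $t$ is the only positive vector with $t_i^{q_1}=(At)_i$ for all $i$.
\item We have $\dim_HX\le\dim_MX$, with equality if and only if all $r_i$ are equal.
\end{enumerate}
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{BHLL}, under weaker assumptions on $A$ and with three necessary corrections. First, $X$ must be nonempty. This fails only if $pk+a=qk+b\ge1$ for some $k\ge1$ and $A$ has zero diagonal. Second, the case $p_1=1<p$ belongs to (3) rather than (2). The journal version \cite{BHLLj}, as restated in \cite{Beatty}, already separates this case. Third, (2) is expressed in \cite{BHLL} through certain limiting frequencies $P_{\ell,j}$. That expression equals ours, but the closed forms printed for the frequencies are incorrect and can give a wrong dimension; see Section \ref{sec:P}. We have not checked these closed forms in the journal text.

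The proof in \cite{BHLL} splits $\N$ into chains and solves a separate entropy optimization problem for each chain length. The upper bound then uses pattern frequencies, truncation and a diagonal argument, and (4) uses repeated H\"older inequalities. The case of infinite chains is referred to \cite{KPS}, and \cite{Beatty} in turn refers to the affine proof. Two observations make these steps unnecessary.

\textbf{1}. Give each position the weight vector $u_h$, where $h$ is the number of positions that \emph{remain} in its chain, itself included. The single orbit \eqref{eq:u} then serves all chains, finite or infinite. Since $\log u_1=0$, the ends of the chains leave no boundary terms.

\textbf{2}. For the resulting measure, the local dimension at scale $R$ is a constant plus $\sigma(\theta R)-\sigma(R)+o(1)$, where $\sigma$ is a bounded average. Boundedness of $\sigma$ gives the upper bound, and almost sure convergence of $\sigma$ gives the lower bound. No entropy has to be evaluated or maximized.

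The chain decomposition is taken from \cite{BHLL}, and the densities $\rho_\ell$ below also appear in \cite{Beatty}. For infinite chains, the Markov measure, the monotone iteration and the telescoping over scales are due to Kenyon, Peres and Solomyak \cite{KPS}, who build on McMullen \cite{Mc}. Nested powers like \eqref{eq:u} also occur in the formula for self-affine sponges \cite{KP}. Our contribution is to make the telescoping work for chains of all lengths at once and to read the whole theorem from it. Beyond elementary properties of entropy, we quote only Billingsley's lemma and the strong law of large numbers.

Section \ref{sec:M} describes the chains and proves Theorem \ref{thm:M}. Section \ref{sec:H} proves Theorem \ref{thm:H}. Section \ref{sec:P} translates (2) into the notation of \cite{BHLL}.

\section{Proof of Theorem \ref{thm:M}}\label{sec:M}

Let $k_0$ be the least $k\ge1$ with $1\le pk+a<qk+b$. These inequalities persist for $k\ge k_0$. The constraints with $k\ge k_0$ involve only positions $\ge pk_0+a$, and the other nonvoid constraints involve only smaller positions. The latter form disjoint finite paths and at most one loop, so they can be satisfied except in the case noted above. Deleting them merely enlarges a nonempty finite set of allowed prefixes, which changes neither dimension. We therefore keep only the constraints with $k\ge k_0$.

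Define $g(pk+a)=qk+b$ for $k\ge k_0$. This map is injective, $g(n)>n$, and $g(n)=n/\theta+O(1)$. In particular, $g$ multiplies the natural density of a subset of its domain by $\theta$. Call $n$ a \emph{head} if it is not a value of $g$. Then $\N$ is partitioned into \emph{chains} $n,g(n),g^2(n),\dots$, each starting at a head and continuing as long as $g$ is defined. A sequence lies in $X$ exactly when it spells an $A$-admissible word along every chain.

For $n\in\N$, let $j(n)$ be the place of $n$ in its chain, so that heads have $j(n)=1$. Let $h(n)\in\N\cup\{\infty\}$ be the number of terms in $n,g(n),g^2(n),\dots$. We use the convention $\infty\pm1=\infty$. Put
\[
T_{j,h}=\{n: j(n)=j,\ h(n)=h\}.
\]
Define $\rho_\ell$ for $1\le\ell\le\infty$ as follows in the three cases of Theorem \ref{thm:H}, all unlisted values being zero:
\begin{equation}\label{eq:rho}
\begin{aligned}
&(1)\quad \rho_1=1-\tfrac1p-\tfrac1q, &&\rho_2=\tfrac1p;\\
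&(2)\quad \rho_1=1-\tfrac1p-\tfrac1q+\tfrac1{dp_1q_1},\quad &&\rho_\ell=\tfrac{(p_1-1)(q_1-1)}{dq_1p_1^\ell}\quad(2\le\ell<\infty);\\
&(3)\quad \rho_1=1-\tfrac1p, &&\rho_\infty=\tfrac{q_1-1}{q}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:dens}
The set $T_{j,h}$ has density $\theta^{j-1}\rho_{h+j-1}$, and these densities sum to $1$.
\end{lemma}

\begin{proof}
Let $D_r=\{n:h(n)>r\}$ be the domain of $g^r$. Up to a finite set, $D_1$ is the class of $a$ modulo $p=dp_1$. If $d\nmid b-a$, then $D_2=\emptyset$. Suppose that $d\mid b-a$ and that, up to a finite set, $D_r$ is a class $c$ modulo $dp_1^r$ with $c\equiv a\pmod d$. For large $k$, the condition $qk+b\in D_r$ reads $q_1k\equiv(c-b)/d\pmod{p_1^r}$. This selects one class of $k$ modulo $p_1^r$, hence one class of $pk+a$ modulo $dp_1^{r+1}$. By induction, $D_r$ has density $\delta_r$, where
\begin{equation}\label{eq:delta}
\delta_0=1,\qquad\delta_1=\frac1p,\qquad
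\delta_r=\begin{cases}0&\text{if }d\nmid b-a,\\ 1/(dp_1^r)&\text{if }d\mid b-a,\end{cases}\qquad(r\ge2).
\end{equation}
So $E_h=\{n:h(n)=h\}$ has density $e_h=\delta_{h-1}-\delta_h$ for finite $h$. In cases (1) and (2) we have $\delta_r\to0$, so $E_\infty$ has density $e_\infty=0$. In case (3) we have $g(D_1)\subset D_1$, so $E_\infty=D_1$ has density $e_\infty=1/p$. In every case $\sum_he_h=1$.

Now $T_{1,\ell}=E_\ell\setminus g(E_{\ell+1})$ has density $e_\ell-\theta e_{\ell+1}$, which is the number $\rho_\ell$ in \eqref{eq:rho}. Hence $T_{j,h}=g^{j-1}(T_{1,h+j-1})$ has density $\theta^{j-1}\rho_{h+j-1}$. The sum of these numbers over $j$ telescopes to $e_h$.
\end{proof}

We shall use the following \emph{averaging principle}. Let $\N$ be partitioned into countably many sets $T$ whose densities $\operatorname{dens}(T)$ sum to $1$. If a bounded sequence $(z_n)$ has a limiting mean $z_T$ along each $T$ of positive density, then
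\begin{equation}\label{eq:avg}
\lim_{R\to\infty}\frac1R\sum_{n\le R}z_n=\sum_T\operatorname{dens}(T)\,z_T.
\end{equation}
Indeed, finitely many of the sets $T$ cover $\N$ apart from a set of arbitrarily small density.

\begin{proof}[Proof of Theorem \ref{thm:M}]
Let $w_0=1$, and let $w_j=|A^{j-1}|$ be the number of admissible words of length $j\ge1$. Every admissible word can be extended, so $1\le w_j/w_{j-1}\le m$, and the number $W_N$ of prefixes of length $N$ in $X$ satisfies
\begin{equation}\label{eq:W}
\log W_N=\sum_{\text{chains }C}\log w_{\#(C\cap[1,N])}=\sum_{n\le N}\log\frac{w_{j(n)}}{w_{j(n)-1}}.
\end{equation}
The set $\{n:j(n)=j\}=g^{j-1}(D_{j-1}\setminus g(D_j))$ has density $c_j=\theta^{j-1}(\delta_{j-1}-\theta\delta_j)$, and $\sum_jc_j=1$. By \eqref{eq:avg} and summation by parts,
\[
\dim_MX=\lim_{N\to\infty}\frac{\log W_N}{N}=\sum_{j\ge1}c_j\log\frac{w_j}{w_{j-1}}=\sum_{j\ge1}(c_j-c_{j+1})\log w_j.
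\]
By \eqref{eq:delta}, $c_1=1-1/q$. If $d\nmid b-a$, then $c_2=1/q$ and $c_j=0$ for $j\ge3$. Otherwise $c_j=(q_1-1)/(dq_1^j)$ for $j\ge2$. Since $\log w_1=1$, both formulas follow.
\end{proof}

\section{Proof of Theorem \ref{thm:H}}\label{sec:H}

For real $R\ge1$, let $[x]_R$ be the set of sequences that agree with $x$ at all positions $n\le R$. We recall a standard fact; see \cite[Section 1.4]{BP}.

\begin{lemma}[Billingsley's lemma]\label{lem:B}
Let $\mu$ be a Borel probability measure carried by a Borel set $E\subset\Sigma_m^{\N}$. If $\liminf_{R\to\infty}-R^{-1}\log\mu([x]_R)$ is at least $s$ for $\mu$-almost every $x$, then $\dim_HE\ge s$. If it is at most $s$ for every $x\in E$, then $\dim_HE\le s$.
\end{lemma}

The map $v\mapsto(Av)^\theta$ preserves the coordinatewise order and sends $[1,K]^m$ into itself, where $K=m^{\theta/(1-\theta)}$. Thus the vectors $u_\ell$ increase to a fixed point $u_\infty\in[1,K]^m$, and \eqref{eq:u} also holds for $\ell=\infty$. There is no other positive fixed point. Indeed, if $v,v'$ are two and $\lambda=\max_iv_i/v_i'$, then applying the map to $v\le\lambda v'$ gives $\lambda\le\lambda^\theta$. So $v\le v'$, and by symmetry $v=v'$. In case (3) we have $1/\theta=q_1$, so $u_\infty=t$.

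Since $|u_1|=m$ and $|u_2|=\sum_ir_i^{p/q}$, assertions (1)--(3) all say that $\dim_HX$ equals
\[
s=\sum_{1\le\ell\le\infty}\rho_\ell\log|u_\ell|.
\]

Define a probability measure $\mu$ on $X$ by running independent Markov processes along the chains, with
\begin{equation}\label{eq:mu}
\begin{aligned}
\mu(x_n=i)&=\frac{u_{h(n)}(i)}{|u_{h(n)}|}&&\text{if $n$ is a head},\\
\mu(x_{g(n)}=i'\mid x_n=i)&=\frac{A(i,i')\,u_{h(n)-1}(i')}{u_{h(n)}(i)^{1/\theta}}&&\text{if }h(n)>1.
\end{aligned}
\end{equation}
The transition probabilities sum to $1$ by \eqref{eq:u}. Put
\[
\varphi_n(x)=\log u_{h(n)}(x_n),\qquad \sigma_x(R)=\frac1R\sum_{n\le R}\varphi_n(x).
\]
Both take values in $[0,\log K]$.

\begin{proposition}\label{prop:key}
Uniformly in $x\in X$, as $R\to\infty$,
\begin{equation}\label{eq:key}
-\frac1R\log\mu([x]_R)=s+\sigma_x(\theta R)-\sigma_x(R)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
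Each chain meets $[1,R]$ in an initial segment, so $\mu([x]_R)$ is a product of factors \eqref{eq:mu}, one for each position $n\le R$. The factor for $n$ has numerator $u_{h(n)}(x_n)$. Therefore
\[
-\log\mu([x]_R)=\sum_{\text{heads }n\le R}\log|u_{h(n)}|+\frac1\theta\sum_{n:\,g(n)\le R}\varphi_n(x)-\sum_{n\le R}\varphi_n(x).
\]
The first sum is $sR+o(R)$ by Lemma \ref{lem:dens} and \eqref{eq:avg}. In the second sum, $g(n)=n/\theta+O(1)$. Moreover $\varphi_n=0$ wherever $g(n)$ is undefined, because $u_1=\one$. So the second sum is $\sum_{n\le\theta R}\varphi_n(x)+O(1)=\theta R\,\sigma_x(\theta R)+O(1)$. Divide by $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
\textbf{(1)--(3), lower bound.} The points of $T_{j,h}$ occupy the same place in distinct chains of the same length. Hence the variables $\varphi_n$, $n\in T_{j,h}$, are independent and identically distributed under $\mu$. By the strong law of large numbers, almost surely they have a limiting mean along every infinite $T_{j,h}$. By Lemma \ref{lem:dens} and \eqref{eq:avg}, $\sigma_x(R)$ converges almost surely. So \eqref{eq:key} tends to $s$ almost surely, and Lemma \ref{lem:B} gives $\dim_HX\ge s$.

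\smallskip
\textbf{(1)--(3), upper bound.} Fix any $x\in X$. Along $R=\theta^{-k}$, $k=1,2,\dots$, the differences $\sigma_x(\theta R)-\sigma_x(R)$ telescope. Their partial sums are thus bounded, so their lower limit is at most $0$. Now \eqref{eq:key} and Lemma \ref{lem:B} give $\dim_HX\le s$.

\smallskip
\textbf{(4).} Let $H$ denote Shannon entropy to base $m$, and let $H_N$ be the entropy of $(x_1,\dots,x_N)$ under $\mu$. The left side of \eqref{eq:key} is bounded and tends to $s$ almost surely, so $H_N/N\to s$. By \eqref{eq:W} and the independence of the chains,
\[
\dim_MX-\dim_HX=\lim_{N\to\infty}\frac1N\sum_{\text{chains }C}\Bigl(\log w_{\#(C\cap[1,N])}-H\bigl(x|_{C\cap[1,N]}\bigr)\Bigr).
\]
Each term is nonnegative, and it vanishes exactly when $x|_{C\cap[1,N]}$ is uniformly distributed over the admissible words. If all $r_i$ are equal, then every $u_\ell$ is a multiple of $\one$, and every term vanishes by \eqref{eq:mu}.

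Suppose the $r_i$ are not all equal. Take $\ell=2$ in cases (1) and (2), and $\ell=\infty$ in case (3). Then $\rho_\ell>0$. Also $u_\ell$ is not a multiple of $\one$, because $u_2^{1/\theta}=A\one$ and $u_\infty^{1/\theta}=Au_\infty$. There are $(1-\theta)\rho_\ell N+o(N)$ chains of length $\ell$ that meet $[1,N]$ in their head only. Keeping just their terms, we get
\[
\dim_MX-\dim_HX\ge(1-\theta)\rho_\ell\bigl(1-H(u_\ell/|u_\ell|)\bigr)>0.\qedhere
\]
\end{proof}

\section{The coefficients in case (2)}\label{sec:P}

We check that Theorem \ref{thm:H}(2) is the formula of \cite{BHLL}. In \cite[(3.3)]{BHLL}, $P_{\ell,j}$ is the limit of $1/N$ times the number of chains of length $\ell$ with exactly $j$ points in $[1,N]$. Write $Q_{\ell,j}=P_{\ell,j}+\dots+P_{\ell,\ell}$. The formula given there is
\begin{equation}\label{eq:old}
\rho_1+\sum_{\ell\ge2}Q_{\ell,1}\log t_{\phi;\ell},\qquad
t_{\phi;\ell}=\sum_{i_1,\dots,i_\ell}\ \prod_{k=1}^{\ell-1}A(i_k,i_{k+1})f_{\ell-k}(i_k),
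\end{equation}
where, for fixed $\ell$ and $1\le k<\ell$,
\[
f_k=F_k^{-P_{\ell,\ell-k}/Q_{\ell,\ell-k}},\qquad
F_k(i_0)=\sum_{i_1,\dots,i_k}\ \prod_{r=1}^{k}A(i_{r-1},i_r)\prod_{r=1}^{k-1}f_{k-r}(i_r).
\]
Put $v_1=\one$ and $v_{k+1}=f_kF_k$, coordinatewise. Summing over $i_1$ last shows that $F_k=Av_k$ and
\begin{equation}\label{eq:v}
t_{\phi;\ell}=|v_\ell|,\qquad v_{k+1}=(Av_k)^{Q_{\ell,\ell-k+1}/Q_{\ell,\ell-k}}.
\end{equation}
But $Q_{\ell,j}$ is the density of $T_{j,\ell-j+1}$, namely $\theta^{j-1}\rho_\ell$. So every exponent in \eqref{eq:v} equals $\theta$, whence $t_{\phi;\ell}=|u_\ell|$. As $Q_{\ell,1}=\rho_\ell$, the value of \eqref{eq:old} is $s$. We also obtain
\begin{equation}\label{eq:P}
P_{\ell,j}=(1-\theta)\theta^{j-1}\rho_\ell\quad(j<\ell),\qquad P_{\ell,\ell}=\theta^{\ell-1}\rho_\ell.
\end{equation}

\begin{remark}
The values printed in \cite[(3.4)]{BHLL} agree with \eqref{eq:P} for $j=1$, but for $2\le j\le\ell$ they are
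\[
\widetilde P_{\ell,j}=\frac{(q_1-1)^2(p_1-1)}{d\,q_1^{j+1}p_1^{\ell-j+1}}.
\]
Take $(p,q;a,b)=(2,3;0,0)$. Then $\widetilde P_{\ell,1}=\frac29\,2^{-\ell}$ and $\widetilde P_{\ell,j}=(\frac23)^{j+1}2^{-\ell}$ for $2\le j\le\ell$. The chains of length two are $\{2n,3n\}$ with $\gcd(n,6)=1$, so $P_{2,2}=1/9$, whereas $\widetilde P_{2,2}=2/27$.

The discrepancy affects the dimension. Let $m=M+1$, and let $A(i,i')=1$ when exactly one of $i,i'$ is $0$. This matrix is irreducible. For either array, \eqref{eq:v} gives
\[
Q_{\ell,1}\log t_{\phi;\ell}=\sum_{j\text{ odd}}Q_{\ell,j}\log M+Q_{\ell,1}\log(1+M^{-\gamma_\ell}),\qquad
\gamma_\ell=\sum_{j\text{ odd}}\frac{P_{\ell,j}}{Q_{\ell,1}}.
\]
Both arrays have the sums $4/3^{j+1}$ over $\ell\ge j$ for each $j\ge2$, and they agree for $j=1$. So the terms in $\log M$ contribute the same amount to \eqref{eq:old}. For $P$ we have $\gamma_2=1/3$, and the remaining terms total at least $\frac16\log(1+M^{-1/3})$. For $\widetilde P$, the inequality $\widetilde P_{\ell,j+1}\le\frac43\widetilde P_{\ell,j}$ gives $\gamma_\ell\ge3/7$ for all $\ell$, and the remaining terms total at most $\log(1+M^{-3/7})$. Hence, for large $M$, the printed coefficients give a value strictly below $\dim_HX$.
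\end{remark}

\begin{thebibliography}{99}

\bibitem{BHLmulti} J.-C. Ban, W.-G. Hu and G.-Y. Lai, \emph{Hausdorff dimension of multidimensional multiplicative subshifts}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 1239--1268.

\bibitem{Beatty} J.-C. Ban, W.-G. Hu and G.-Y. Lai, \emph{Hausdorff dimensions of Beatty multiple shifts}, arXiv:2507.10982 (2025).

\bibitem{BHLL} J.-C. Ban, W.-G. Hu, G.-Y. Lai and L. Liao, \emph{Hausdorff dimensions of affine multiplicative subshifts}, arXiv:2402.18822 (2024).

\bibitem{BHLLj} J.-C. Ban, W.-G. Hu, G.-Y. Lai and L. Liao, \emph{Hausdorff dimensions of affine multiplicative shifts}, Adv. Math. \textbf{471} (2025), 110266.

\bibitem{BLW} J.-C. Ban, G.-Y. Lai and Y.-L. Wu, \emph{Hausdorff dimension of additive--multiplicative subshifts}, arXiv:2612.33845 (2026).

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

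\bibitem{FLM} A.-H. Fan, L. Liao and J.-H. Ma, \emph{Level sets of multiple ergodic averages}, Monatsh. Math. \textbf{168} (2012), 17--26.

\bibitem{FSW} A.-H. Fan, J. Schmeling and M. Wu, \emph{Multifractal analysis of some multiple ergodic averages}, Adv. Math. \textbf{295} (2016), 271--333.

\bibitem{F} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{KP} R. Kenyon and Y. Peres, \emph{Measures of full dimension on affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.

\bibitem{KPS} R. Kenyon, Y. Peres and B. Solomyak, \emph{Hausdorff dimension for fractals invariant under multiplicative integers}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1567--1584.

\bibitem{Mc} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. \textbf{96} (1984), 1--9.

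\bibitem{PSSS} Y. Peres, J. Schmeling, S. Seuret and B. Solomyak, \emph{Dimensions of some fractals defined via the semigroup generated by $2$ and $3$}, Israel J. Math. \textbf{199} (2014), 687--709.

\end{thebibliography}
\end{document}
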